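\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{openpb}{Open problems}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ha}{\mathfrak{a}}

\title[Sharp inradius bounds]{Hexagonal coverings and sharp inradius bounds\\ for principal frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constant in the lower bound for the Poincar\'e-Sobolev constants $\lambda_{p,q}$ of a planar open set, in terms of its inradius and its order of connection $k$. For $1\le p\le 2$ and all admissible $q$, we determine it up to a relative error of exact order $k^{-1/2}$. For the Dirichlet-Laplacian, Croke's constant $1/2$ is replaced by the asymptotically sharp value $6.99\ldots$ For $q=p>2$ close to $2$, we find the exact best constant among all planar open sets: it is attained by the complement of the triangular lattice. This fails for large $p$. Finally, we show that the best constant in the planar Buser inequality is $k/(\log k+2\log\log k+O(1))$, which settles a problem of Bozzola and Brasco.
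\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
How low can the fundamental frequency of a membrane be, if the membrane contains no large disk? For an open set $\Omega\subseteq\R^2$, let $r_\Omega$ be its {\it inradius}, the supremum of the radii of the disks contained in $\Omega$, and let
\[
\lambda_{p,q}(\Omega)=\inf_{u\in C_0^\infty(\Omega)\setminus\{0\}}\frac{\|\nabla u\|^p_{L^p(\Omega)}}{\|u\|^p_{L^q(\Omega)}}.
\]
We write $\lambda_p=\lambda_{p,p}$ and $\lambda=\lambda_{2,2}$. Under dilation by a factor $t$, the quantity $\lambda_{p,q}$ is multiplied by $t^{-\gamma}$, where
\[
\gamma=p-2+\frac{2\,p}{q}.
\]
For $p\le2$, removing points reduces $r_\Omega$ and leaves $\lambda_{p,q}$ unchanged. A lower bound in terms of $r_\Omega$ must therefore involve the topology. A connected open set is {\it multiply connected of order $k$} if its complement in the sphere $\R^2\cup\{\infty\}$ has $k$ components. We denote by $\mathcal O_k$ the class of such sets with finite inradius.

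Makai \cite{Ma} and Hayman \cite{Ha} showed that $\lambda(\Omega)\,r_\Omega^2$ is bounded below on $\mathcal O_1$; see \cite{BC} for a better constant. On $\mathcal O_k$, Osserman \cite{Os} obtained a bound of order $1/k^2$ and Taylor \cite{Ta} one of the correct order $1/k$. The best explicit estimate known to us is due to Croke \cite{Cr}:
\begin{equation}\label{croke}
\lambda(\Omega)\ge\frac{1}{2\,k\,r_\Omega^2},\qquad\mbox{for }\Omega\in\mathcal O_k,\ k\ge2.
\end{equation}
Poliquin \cite{Po} treated $\lambda_p$. Bozzola and Brasco \cite[Theorem 3.4]{BoBr} then proved, for all subcritical $q\ge p$, that
\begin{equation}\label{BB}
\mathcal S_{p,q}(k):=\inf_{\Omega\in\mathcal O_k}\lambda_{p,q}(\Omega)\,r_\Omega^\gamma\ge\Theta_{p,q}\,k^{-\gamma/2},
\end{equation}
with an explicit, non-optimal constant $\Theta_{p,q}>0$. They observed that no such bound holds for $q<p$, and that for $p>2$ the dependence on $k$ can be removed. The subject of this paper is the actual value of $\mathcal S_{p,q}(k)$.

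\subsection{Description of the results}
Let $\ha=3\sqrt3/2$ be the area of the regular hexagon inscribed in the unit circle. The disk with the same area as $k$ such hexagons has radius
\[
\varrho_k=\sqrt{\frac{\ha\,k}{\pi}}.
\]
Let $1\le p\le2$ and $p\le q<p^*$, where $p^*=2p/(2-p)$ and $2^*=\infty$. Our main result, Theorem \ref{thm:main}, states that for every $k\ge1$
\begin{equation}\label{intro1}
\frac{\lambda_{p,q}(B_1)}{(\varrho_k+6)^\gamma}\le\mathcal S_{p,q}(k)\le\frac{\lambda_{p,q}(B_1)}{\left(\varrho_k+1-\frac3\pi\right)^\gamma}.
\end{equation}
The upper bound comes from a disk punctured along a triangular lattice. In particular, if $j_{0,1}$ is the first zero of the Bessel function $J_0$,
\[
\lim_{k\to\infty}k\,\mathcal S_{2,2}(k)=\frac{2\,\pi\,j_{0,1}^2}{3\sqrt3}=6.99\ldots
\]
We also improve \eqref{croke} for each $k\ge3$ (Corollary \ref{cor:croke}).

For $p>2$ the natural problem is to minimize $\lambda_p(\Omega)\,r_\Omega^p$ among {\it all} open sets. Let $\A$ be the triangular lattice whose complement has inradius $1$. In Theorem \ref{thm:hex} we find $p_0>2$ such that
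\begin{equation}\label{intro2}
\lambda_p(\Omega)\ge\frac{\lambda_p(\R^2\setminus\A)}{r_\Omega^p},\qquad\mbox{for every open set }\Omega\subseteq\R^2\mbox{ and }2<p<p_0.
\end{equation}
Equality holds for $\R^2\setminus\A$. One might expect \eqref{intro2} for all $p>2$, but Proposition \ref{prop:largep} disproves this.

\begin{remark}[Comparison with earlier work, $p\le2$]
The proof of \eqref{BB} in \cite{BoBr} follows Taylor's capacitary method. Like Osserman and Croke, we work with level sets instead. Their approach rests on Cheeger's inequality and on estimates of Bonnesen type, such as $|E|\le r\,P(E)+\pi\,(k-2)\,r^2$ for a smooth domain of inradius $r$ and order $k\ge2$ (see \cite{Na,Os}). We show that $\pi$ can be lowered to $\ha$, and we replace Cheeger's inequality by a symmetrization which loses nothing at the leading order. The constant $\ha$ is the one in Kershner's theorem on the thinnest covering by disks \cite{Ke}. The idea of proving covering inequalities by triangulation is classical, see Bambah and Rogers \cite{BR}.
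\end{remark}

\begin{remark}[Comparison with earlier work, $p>2$]
Inequality \eqref{intro2} with a non-sharp constant is in \cite{Po} and \cite[Theorem 4.5]{BoBr}. Honeycomb structures under an inradius constraint were recently obtained by Bucur, Buttazzo and de Villeroch\'e \cite{BBV}, in problems for the torsional rigidity and the Cheeger constant which involve a small parameter. Unlike $\lambda_p$ for $p>2$, those functionals are insensitive to points. Our proof borrows the averaging over rotations used by Laugesen and Siudeja \cite{LS} for upper bounds on eigenvalues, and a weighted Hessian estimate of Damascelli and Sciunzi \cite{DS}.
\end{remark}

\subsection{The constant in Buser's inequality}
The {\it Cheeger constant} $h(\Omega)=\lambda_{1,1}(\Omega)$ is the infimum of the ratio of perimeter to area among smooth sets $E\Subset\Omega$. Set
\[
\mathcal C_{\rm B}(k)=\sup_{\Omega\in\mathcal O_k}\frac{\lambda(\Omega)}{h(\Omega)^2}.
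\]
It is shown in \cite[Section 5]{BoBr} that $c\,k/\log k\le\mathcal C_{\rm B}(k)\le C\,k$ for large $k$, and it is asked whether $k/\log k$ is the true order. Theorem \ref{thm:buser} answers this affirmatively, with leading constant $1$:
\[
\mathcal C_{\rm B}(k)=\frac{k}{\log k+2\log\log k+O(1)}.
\]

\subsection{Plan of the paper}
Section \ref{sec:2} fixes the notation and recalls two geometric tools. We prove \eqref{intro1} in Section \ref{sec:3} and \eqref{intro2} in Section \ref{sec:4}. Section \ref{sec:5} deals with Buser's inequality and lists what remains open. The appendix contains a gradient estimate needed in Section \ref{sec:4}.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
The open disk of center $x$ and radius $R$ is $B_R(x)$, and $B_R=B_R(0)$. A {\it smooth set} is a bounded open set $E$ with smooth boundary; its area is $|E|$ and its perimeter is $P(E)$. Its {\it holes} are the bounded components of $\R^2\setminus E$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

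We set $\A=\Z\,(\sqrt3,0)+\Z\,(\sqrt3/2,3/2)$. The Voronoi cell of the origin is a closed regular hexagon $H\subseteq\overline{B_1}$, with area $\ha$ and perimeter $6$. We denote by $T_0$ an equilateral triangle inscribed in $\partial B_1$. Finally, we put
\[
\sigma_k=1+\sqrt{1+\frac{\ha}{\pi}\,(k-2)_+},\qquad\mbox{so that}\qquad\pi\,\sigma_k^2-2\,\pi\,\sigma_k=\ha\,(k-2)_+.
\]
Since $2\,\ha>\pi$, we have $2\le\sigma_k\le\max\{2,\varrho_k+1\}$.

We freely use that, for $p\le2$, removing finitely many points from $\Omega$ changes neither $W^{1,p}_0(\Omega)$ nor $\lambda_{p,q}(\Omega)$, since points have zero $p$-capacity (see \cite{Maz}).

\subsection{Delaunay triangulations}
The following facts are classical \cite{De}. One takes the tiling dual to the Voronoi diagram of $X$ and splits its cells into triangles.

\begin{lemma}\label{lem:del}
Let $X\subseteq\R^2$ be locally finite, and let every point of the plane be at distance at most $R$ from $X$. Then the plane has a triangulation with vertex set $X$, all of whose triangles have circumradius at most $R$, with the following property. If $x,y\in X$ and the closed disk with diameter $[x,y]$ contains no other point of $X$, then $[x,y]$ is an edge.
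\end{lemma}

\subsection{Filling holes}
\begin{lemma}\label{lem:fill}
Let $\Omega\in\mathcal O_k$ and let $E\Subset\Omega$ be smooth. There is a smooth set $F$ with $E\subseteq F\Subset\Omega$ and $P(F)\le P(E)$, whose components have at most $k-1$ holes in total.
\end{lemma}
\begin{proof}
Add to $E$ all its holes which are contained in $\Omega$. The resulting set $F$ satisfies $\partial F\subseteq\partial E$. Each hole of $F$ meets the complement of $\Omega$, hence contains one of its $k-1$ components not containing $\infty$. The holes of $F$ correspond one-to-one to the inner boundary curves of the components of $F$.
\end{proof}

\section{The case $1\le p\le2$}\label{sec:3}

\subsection{An inequality of Bonnesen type}
We will measure a segment of length $s\in[0,2]$ by the quantity
\[
f(s)=\int_0^s\sqrt{1-\frac{t^2}{4}}\,dt\le s.
\]
Note that $f(2\sin\theta)=g(\theta):=\theta+\sin\theta\cos\theta$ for $0\le\theta\le\pi/2$, and that $g$ is increasing on $[0,\pi]$.

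\begin{lemma}\label{lem:tri}
Let $T$ be a triangle with circumradius at most $1$ and side lengths $a,b,s$, in any order. Then
\[
|T|\le\frac{\ha}{2},\qquad|T|\le f(a),\qquad|T|\le f(a)+f(b)-f(s).
\]
\end{lemma}
\begin{proof}
The first inequality says that the largest triangle in a disk is equilateral. Write $a=2\sin\alpha$ and $b=2\sin\beta$, with $\alpha,\beta\in(0,\pi/2]$. The height relative to $a$ is at most $1+\cos\alpha$, so $|T|\le\sin\alpha\,(1+\cos\alpha)\le f(a)$.

For the last inequality, fix $a,b$ and let the angle $\vartheta$ between them vary, so that $s^2=a^2+b^2-2ab\cos\vartheta$. The circumradius is at most $1$ if and only if $s\le2\sin\vartheta$. This reads $(\cos\vartheta-\sin\alpha\sin\beta)^2\le\cos^2\alpha\cos^2\beta$, that is, $|\alpha-\beta|\le\vartheta\le\pi-\alpha-\beta$. Inside this interval
\[
\frac{d}{d\vartheta}\big(f(s)+|T|\big)=\frac{ab}{2}\left(\sqrt{\frac{4\sin^2\vartheta}{s^2}-\sin^2\vartheta}+\cos\vartheta\right)\ge0.
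\]
Thus we may take $\vartheta=\pi-\alpha-\beta$. Then $s=2\sin(\alpha+\beta)$, so $f(s)\le g(\alpha+\beta)$, while
\[
|T|=2\sin\alpha\,\sin\beta\,\sin(\alpha+\beta)=g(\alpha)+g(\beta)-g(\alpha+\beta).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bonn}
A connected smooth set $F$ with $m$ holes satisfies
\begin{equation}\label{bonnF}
|F|\le r_F\,P(F)+\ha\,(m-1)_+\,r_F^2.
\end{equation}
Consequently, if $\Omega\in\mathcal O_k$ and $E\Subset\Omega$ is smooth, then
\begin{equation}\label{bonnE}
|E|\le r_\Omega\,P(E)+\ha\,(k-2)_+\,r_\Omega^2.
\end{equation}
\end{proposition}
\begin{proof}
Inequality \eqref{bonnE} follows by summing \eqref{bonnF} over the components of the set given by Lemma \ref{lem:fill}. By scaling, it remains to prove that $|F|\le P(F)+\ha\,(m-1)_+$ whenever $r_F<1$.
\vskip.2cm\noindent
{\bf Part 1: triangulation.} Let $\delta>0$ be small, and let $X_0\subseteq\partial F$ be a finite set dividing $\partial F$ into arcs of length at most $\delta$. Replacing the arcs by their chords, we get a connected polygonal domain $F_\delta$ with $m$ holes, contained in the $\delta$-neighborhood of $F$. Moreover, $P(F_\delta)\le P(F)$ and $|F_\delta|\to|F|$ as $\delta\to0$. Set
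\[
X=X_0\cup\big\{x\in\delta\,\Z^2:\ \mathrm{dist}(x,F)>2\,\delta\big\}.
\]
Every point outside $F$ is within $4\delta$ of $X$. Hence every point of the plane is within $r_F+4\delta\le1$ of $X$.

Let $[x,y]$ be one of the chords. The closed disk with diameter $[x,y]$ lies in $\overline{B_\delta(x)}$, so it misses $X\setminus X_0$. For small $\delta$, the set $\partial F\cap\overline{B_\delta(x)}$ lies on a graph of slope at most $1/2$ over the tangent line at $x$. Any other point $z\in X_0$ on this graph is outside the arc from $x$ to $y$. Therefore $\langle x-z,y-z\rangle>0$, and $z$ is not in the disk.

By Lemma \ref{lem:del}, $\overline{F_\delta}$ is thus triangulated by triangles of circumradius at most $1$, with all vertices on $\partial F_\delta$. If there are $t$ triangles and $e$ interior edges, Euler's formula gives $t-e=1-m$.
\vskip.2cm\noindent
{\bf Part 2: pruning.} Given a family of these triangles, call a side {\it free} if it belongs to exactly one member of the family. Let $\Phi$ be the total area of the family, minus the sum of $f(\mbox{length})$ over the free sides. For the whole family, $|F_\delta|-P(F_\delta)\le\Phi$.

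Suppose that some triangle has exactly two free sides, and remove it. Its third side becomes free, so $\Phi$ does not decrease, by the last inequality of Lemma \ref{lem:tri}. The family stays connected through shared sides, and $t-e$ is unchanged, where $e$ counts the shared sides. We repeat this as long as possible.

If a single triangle is left, then $\Phi\le0$. Otherwise, each remaining triangle has at most one free side. The number $n$ of those with none satisfies $2e=2t+n$, so $n=2\,(m-1)$. The first two inequalities of Lemma \ref{lem:tri} now give $\Phi\le n\,\ha/2=\ha\,(m-1)$. We conclude by letting $\delta\to0$.
\end{proof}

\subsection{Symmetrization}
The next result transplants any function on $\Omega$ to a disk, although $\Omega$ may have infinite area. The upper part of the function is rearranged in the usual way. The lower part is controlled by \eqref{bonnE}.

\begin{proposition}\label{prop:sym}
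Let $1<p\le2$ and let $\Omega\in\mathcal O_k$ with $r_\Omega=1$. Let
\[
\rho\ge\max\{4,\sigma_k\}\qquad\mbox{and}\qquad R=\rho\,\exp\left(\frac{p-1}{\rho+p-4}\right).
\]
For every $u\in C_0^\infty(\Omega)$ there is a non-negative $V\in W^{1,p}_0(B_R)$ such that
\[
\int_{B_R}|\nabla V|^p\,dx\le\int_\Omega|\nabla u|^p\,dx\qquad\mbox{and}\qquad\int_{B_R}G(V)\,dx\ge\int_\Omega G(|u|)\,dx,
\]
for every convex $G:[0,\infty)\to[0,\infty)$ with $G(0)=0$ and $G(t)/t^p$ non-decreasing.
\end{proposition}
\begin{proof}
Let $E_t=\{|u|>t\}$, let $u^\star$ be the radially decreasing rearrangement of $|u|$, and let $m$ be its value on $\partial B_\rho$. If $m=0$, we take $V=u^\star$ and use the P\'olya-Szeg\H o inequality. Assume $m>0$ and set
\[
M=\int_{\R^2\setminus B_\rho}(u^\star)^p\,dx=\int_0^mp\,t^{p-1}\big(|E_t|-\pi\rho^2\big)\,dt,\qquad\mathcal E=\int_{\{|u|<m\}}|\nabla u|^p\,dx.
\]
By Sard's Lemma, $E_t$ is smooth for almost every $t>0$. Since $\rho\ge\sigma_k$, inequality \eqref{bonnE} gives $|E_t|-\pi\rho^2\le P(E_t)-2\pi\rho$. By the coarea formula and Young's inequality, for every $\tau>0$
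\[
M+2\pi\rho\,m^p\le p\int_{\{|u|<m\}}|u|^{p-1}\,|\nabla u|\,dx\le(p-1)\,\tau\,M+\tau^{1-p}\,\mathcal E.
\]
We choose $\tau$ with $1-(p-1)\,\tau=2/\rho$ and obtain
\begin{equation}\label{robin}
2\pi\rho\,\tau^{p-1}\,\widetilde m^p\le\mathcal E,\qquad\mbox{where }\widetilde m^p=m^p+\frac{M}{\pi\rho^2}.
\end{equation}
Define
\[
V=u^\star+\widetilde m-m\ \mbox{ in }B_\rho,\qquad V(x)=\frac{\widetilde m}{J}\int_{|x|}^R\Big(\frac\rho s\Big)^{\frac1{p-1}}ds\ \mbox{ in }B_R\setminus B_\rho,
\]
where $J$ is the value of the last integral for $|x|=\rho$. Put $y=\log(R/\rho)$ and $b=(2-p)/(p-1)$. Using $1-e^{-t}\ge t/(1+t)$, we find
\[
J=\rho\int_0^ye^{-bz}\,dz\ge\frac{\rho\,y}{1+b\,y}=\frac{(p-1)\,\rho}{\rho-2}=\frac1\tau.
\]
The energy of $V$ in the annulus equals $2\pi\rho\,J^{1-p}\,\widetilde m^p$, which is at most $\mathcal E$ by \eqref{robin}. Its energy in $B_\rho$ is at most $\int_{\{|u|>m\}}|\nabla u|^p\,dx$, by the P\'olya-Szeg\H o inequality for $(|u|-m)_+$. This proves the first claim.

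For the second, recall that $u^\star\ge m$ in $B_\rho$ and $u^\star\le m$ outside. By the convexity of $G$ and the monotonicity of $G(t)/t^p$,
\[
\int_{B_\rho}\big(G(V)-G(u^\star)\big)\,dx\ge\pi\rho^2\big(G(\widetilde m)-G(m)\big)\ge\frac{G(m)}{m^p}\,M\ge\int_{\R^2\setminus B_\rho}G(u^\star)\,dx.
\]
Since $u^\star$ and $|u|$ are equimeasurable, the proof is complete.
\end{proof}

\subsection{Inradius and principal frequencies}
\begin{theorem}\label{thm:main}
Let $1\le p\le2$, $p\le q<p^*$ and $k\ge1$. Every $\Omega\in\mathcal O_k$ satisfies
\begin{equation}\label{main}
\lambda_{p,q}(\Omega)\ge\frac{\lambda_{p,q}(B_1)}{\big((\varrho_k+6)\,r_\Omega\big)^\gamma},\qquad\mbox{where }\varrho_k=\sqrt{\frac{3\sqrt3}{2\pi}\,k}.
\end{equation}
As $k\to\infty$, the number $6$ can be replaced by $p+o(1)$. For no value of $k$ can it be replaced by a number smaller than $1-3/\pi$. In particular,
\[
\lim_{k\to\infty}k^{\gamma/2}\,\mathcal S_{p,q}(k)=\left(\frac{2\pi}{3\sqrt3}\right)^{\gamma/2}\lambda_{p,q}(B_1).
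\]
\end{theorem}
\begin{proof}
For the lower bounds, we scale so that $r_\Omega=1$.
\vskip.2cm\noindent
{\bf Part 1: inequality for $p>1$.} We apply Proposition \ref{prop:sym} with $G(t)=t^q$ and $\rho=\max\{4,\varrho_k+1\}$. It gives $\lambda_{p,q}(\Omega)\ge\lambda_{p,q}(B_R)$. Since $(p-1)/(\rho+p-4)\le1/(\rho-2)$, and $e^t-1\le2t/(2-t)$ for $0\le t<2$, we have
\[
R-\rho\le\frac{2\rho}{2\rho-5}\le\frac83.
\]
As $\varrho_k>0.9$, this yields $R\le\varrho_k+6$. Moreover, $R-\varrho_k\to p$ as $k\to\infty$.
\vskip.2cm\noindent
{\bf Part 2: inequality for $p=1$.} Write $\sigma=\sigma_k$. We claim that every smooth $E\Subset\Omega$ satisfies
\[
\frac{P(E)}{|E|^{1/q}}\ge\frac{2\pi\sigma}{(\pi\sigma^2)^{1/q}}.
\]
If $|E|\le\pi\sigma^2$, this follows from the isoperimetric inequality, since $q\le2$. If $|E|\ge\pi\sigma^2$, then \eqref{bonnE} and $\sigma\ge2$ give $P(E)\ge2\pi\sigma+|E|-\pi\sigma^2\ge2\,|E|/\sigma$, and we use $q\ge1$.

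For $u\in C_0^\infty(\Omega)$ and $E_t=\{|u|>t\}$, we have $\|u\|_{L^q}\le\int_0^\infty|E_t|^{1/q}\,dt$ and $\|\nabla u\|_{L^1}=\int_0^\infty P(E_t)\,dt$. Hence
\begin{equation}\label{p1}
\lambda_{1,q}(\Omega)\ge\frac{2\pi\sigma}{(\pi\sigma^2)^{1/q}}\ge\lambda_{1,q}(B_{\sigma_k}).
\end{equation}
The last step follows by approximating the characteristic function of $B_\sigma$. We conclude by recalling that $\sigma_k\le\max\{2,\varrho_k+1\}$.
\vskip.2cm\noindent
{\bf Part 3: optimality.} Let now $R=\varrho_k+1-3/\pi$. It is enough to find a set $X\subseteq B_R$ of $k-1$ points such that $B_R\setminus X$ has inradius at most $1$. Indeed, this set belongs to $\mathcal O_k$ and has the same $\lambda_{p,q}$ as $B_R$.

For $k=1$ we have $R<1$, and we take $X=\emptyset$. For $k\ge2$ we have $R>1$, and we consider
\[
X_z=(z+\A)\cap(B_{R-1}+H)\subseteq B_R,\qquad z\in H.
\]
By Steiner's formula, the average of $\#X_z$ over $z\in H$ is
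\[
\frac{|B_{R-1}+H|}{\ha}=\frac{\pi(R-1)^2+6\,(R-1)+\ha}{\ha}=k+1-\frac{9}{\pi\,\ha}<k.
\]
So $\#X_z\le k-1$ for some $z$, and we complete $X_z$ to a set $X$ of $k-1$ points. A disk of radius larger than $1$ contained in $B_R$ has its center in $B_{R-1}$. This center lies in $x+H$ for some $x\in X_z$, so the disk contains $x$.
\end{proof}

\begin{remark}
Since $\varrho_k+6\le7\sqrt k$, inequality \eqref{BB} holds with $\Theta_{p,q}=7^{-\gamma}\,\lambda_{p,q}(B_1)$. The factor $7^{-\gamma}$ tends to $1$ as $q\nearrow p^*$. We also note that \eqref{p1} is an equality for $k=2$ and $\Omega=B_2\setminus\{0\}$.
\end{remark}

\subsection{Two consequences}
For small $k$, it is better to combine \eqref{p1} with Cheeger's inequality $\lambda\ge h^2/4$.

\begin{corollary}\label{cor:croke}
Every $\Omega\in\mathcal O_k$ satisfies
\[
h(\Omega)\ge\frac{2}{\sigma_k\,r_\Omega}\qquad\mbox{and}\qquad\lambda(\Omega)\ge\max\left\{\frac1{\sigma_k^2},\frac{j_{0,1}^2}{(\varrho_k+6)^2}\right\}\frac1{r_\Omega^2}.
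\]
The second bound is strictly better than \eqref{croke} for every $k\ge3$.
\end{corollary}
\begin{proof}
Only the last claim needs proof. For $k\ge3$ we have $\sigma_k^2-2\sigma_k<k-2\le2k-2\sqrt{2k}$, whence $\sigma_k^2<2k$.
\end{proof}

Next, let $\mathcal M(\Omega)$ be the supremum of $\int_\Omega(e^{4\pi u^2}-1)\,dx$ among $u\in W^{1,2}_0(\Omega)$ with $\|\nabla u\|_{L^2}\le1$. It is finite for disks by Moser's theorem \cite{Mo}, and on $\mathcal O_k$ by \cite[Corollary 3.8]{BoBr}. We can make this quantitative.

\begin{corollary}
For every $k\ge1$,
\[
\Big(\varrho_k+1-\frac3\pi\Big)^2\mathcal M(B_1)\le\sup_{\Omega\in\mathcal O_k}\frac{\mathcal M(\Omega)}{r_\Omega^2}\le(\varrho_k+6)^2\,\mathcal M(B_1).
\]
\end{corollary}
\begin{proof}
By Fatou's Lemma, $\mathcal M(\Omega)$ can be computed on $C_0^\infty(\Omega)$. Repeat Parts 1 and 3 above with $p=2$ and $G(t)=e^{4\pi t^2}-1$, using $\mathcal M(B_R)=R^2\,\mathcal M(B_1)$.
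\end{proof}

\section{The case $p>2$}\label{sec:4}

\subsection{Poincar\'e constants of triangles}
For $p>2$ and a triangle $T$, we set
\[
\Lambda_p(T)=\min\left\{\frac{\int_T|\nabla u|^p\,dx}{\int_T|u|^p\,dx}:\ u\in W^{1,p}(T)\setminus\{0\},\ u=0\mbox{ at the three vertices}\right\}.
\]
The minimum exists and is positive, since $W^{1,p}(T)$ embeds compactly in $C(\overline T)$. These are variants of the punctured constants of \cite[Section 4]{BoBr}.

\begin{lemma}\label{lem:red}
Let $p>2$.
\begin{itemize}
\item[(i)] For every non-empty open set $\Omega\subseteq\R^2$ with finite inradius, $\lambda_p(\Omega)\,r_\Omega^p$ is at least the infimum of $\Lambda_p(T)$ among triangles of circumradius $1$.
\item[(ii)] We have $\lambda_p(\R^2\setminus\A)=\Lambda_p(T_0)$.
\item[(iii)] If $p\le3$, then $\Lambda_p(T_0)\le C\,(p-2)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $X$ be a maximal $\delta$-separated subset of $\R^2\setminus\Omega$. By Lemma \ref{lem:del}, the plane is tiled by triangles with vertices in $X$ and circumradius at most $r_\Omega+\delta$. Any $u\in C_0^\infty(\Omega)$ vanishes on $X$. We sum the Poincar\'e inequalities on the tiles, use the scaling of $\Lambda_p$, and let $\delta\to0$.

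(ii) The plane is tiled by copies of $T_0$ with vertices in $\A$, which gives ``$\ge$''. Conversely, extend a minimizer from one tile to the plane by reflections across the sides. Multiply it by a $1$-Lipschitz cut-off function which equals $1$ on $B_n$ and $0$ outside $B_{n+1}$. The product is in $W^{1,p}_0(\R^2\setminus\A)$. Only $O(n)$ tiles meet $B_{n+1}\setminus B_n$, so its Rayleigh quotient tends to $\Lambda_p(T_0)$.

(iii) Let $\ell\le1$ be the distance from the vertices of $T_0$, and let $\alpha=(p-2)/(p-1)$. The angles add up to $\pi$, so $\int_{T_0}|\nabla\ell^\alpha|^p\,dx\le\pi\,\alpha^{p-1}\le\pi\,(p-2)$. On the other hand, $\int_{T_0}\ell^{\alpha p}\,dx\ge\int_{T_0}\ell^{3/2}\,dx$.
\end{proof}

\begin{proposition}\label{prop:equi}
There exists $p_0>2$ such that $\Lambda_p(T)\ge\Lambda_p(T_0)$ for every $2<p<p_0$ and every triangle $T$ of circumradius $1$.
\end{proposition}
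\begin{proof}
Let $2<p\le2+1/120$, and write $\Lambda=\Lambda_p(T)$ and $\Lambda_0=\Lambda_p(T_0)$. We assume $\Lambda<\Lambda_0$ and reach a contradiction when $\Lambda_0$ is smaller than an absolute constant. This suffices by Lemma \ref{lem:red} (iii). All norms and integrals are on $T_0$, unless otherwise indicated.
\vskip.2cm\noindent
{\bf Part 1: the shape of $T$.} Up to a rigid motion, $T=A\,T_0$ for a symmetric matrix $A$ with eigenvalues $a_1\ge a_2>0$. Let $\kappa^2=(a_1^2+a_2^2)/2$, let $y$ be the circumcenter of $T$, and let $\varepsilon=|y|$. The vertices $z_0,z_1,z_2$ of $T_0$ satisfy
\[
1=|Az_j|^2-2\,\langle z_j,Ay\rangle+\varepsilon^2.
\]
Averaging in $j$ gives $\kappa^2=1-\varepsilon^2$, and then $|Az_j|^2-\kappa^2=2\,\langle z_j,Ay\rangle$. The left-hand side equals $\frac12(a_1^2-a_2^2)\cos(2\theta_j)$, where $\theta_j$ is the angle between $z_j$ and the first eigenvector. Averaging the squares, we get $(a_1^2-a_2^2)^2/8=2\,|Ay|^2\le2\,a_1^2\,\varepsilon^2$. Thus $a_1-a_2\le4\,\varepsilon$. Since $a_2\le\kappa\le a_1$, we have obtained
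\begin{equation}\label{shape}
\kappa^2=1-\varepsilon^2,\qquad\|A\|\le\sqrt2,\qquad\|A-I\|\le5\,\varepsilon.
\end{equation}
{\bf Part 2: averaging over rotations.} Let $U\ge0$ be a minimizer on $T$, normalized so that $v(x)=U(Ax)$ has $\|v\|_p=1$. Let $O$ be the rotation by $2\pi/3$. For $j=0,1,2$ we set
\[
v_j=v\circ O^j,\qquad A_j=O^{-j}A\,O^j,\qquad\xi_j(x)=O^{-j}\,\nabla U(A\,O^jx).
\]
Then $\nabla v_j=A_j\,\xi_j$ and $\int|\xi_j|^p\,dx=\Lambda$. Moreover $\frac13\sum_jA_j^2=\kappa^2I$, because this matrix is symmetric and commutes with $O$. Put
\[
\overline v=\frac13\sum_jv_j,\qquad w=v-\overline v,\qquad S=\Big(\frac13\sum_j|\xi_j|^2\Big)^{1/2}.
\]
By Jensen's inequality, $\int S^p\,dx\le\Lambda$. Expanding the squares, we find
\[
D^2:=\frac13\sum_j\big|\xi_j-\kappa^{-2}A_j\nabla\overline v\big|^2=S^2-\kappa^{-2}\,|\nabla\overline v|^2.
\]
In particular $|\nabla\overline v|\le\kappa\,S$, and so $S^{p-2}D^2\le S^p-\kappa^{-p}\,|\nabla\overline v|^p$. Since $\overline v$ vanishes at the vertices of $T_0$, integration gives
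\begin{equation}\label{energy}
\int S^{p-2}D^2\,dx+\kappa^{-p}\,\Lambda_0\,\|\overline v\|_p^p\le\Lambda<\Lambda_0.
\end{equation}
As $0\le v_j\le3\,\overline v$ and $p\le3$, Taylor's formula yields
\[
v_j^p\le\overline v^p+p\,\overline v^{p-1}(v_j-\overline v)+9\,\overline v^{p-2}(v_j-\overline v)^2.
\]
We average in $j$ and integrate. By H\"older's inequality, $\|\overline v\|_p\le1$ and $v_j-\overline v=w\circ O^j$, we get $1\le\|\overline v\|_p^p+9\,\|w\|_p^2$. Inserting this in \eqref{energy} and using $\kappa^p\le1-\varepsilon^2$, we arrive at
\begin{equation}\label{key}
\varepsilon^2+\frac{\kappa^p}{\Lambda_0}\int S^{p-2}D^2\,dx<9\,\|w\|_p^2.
\end{equation}
In particular, $w\ne0$.
\vskip.2cm\noindent
{\bf Part 3: conclusion.} The function $w$ has zero mean, so the Sobolev-Poincar\'e inequality gives
\begin{equation}\label{SP}
\|w\|_p\le C\,\|w\|_6\le C\,\|\nabla w\|_{3/2}.
\end{equation}
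The right-hand side is at most $C\,\|\nabla v\|_p\le C\,\Lambda_0^{1/p}$. By \eqref{key}, for small $\Lambda_0$ we therefore have $\varepsilon\le1/10$, and $\|A-I\|\le1/2$. Next,
\[
\nabla w=A\,\big(\xi_0-\kappa^{-2}A\,\nabla\overline v\big)+\big(\kappa^{-2}A^2-I\big)\nabla\overline v,
\]
so that $|\nabla w|\le C\,(D+\varepsilon\,S)$ by \eqref{shape}. Together with \eqref{key}, this gives
\[
\int S^{p-2}\,|\nabla w|^2\,dx\le C\int S^{p-2}D^2\,dx+C\,\varepsilon^2\Lambda_0\le C\,\Lambda_0\,\|w\|_p^2.
\]
We now remove the weight. We have $S\ge|\xi_0|/\sqrt3$ and $3\,(p-2)\le1/40$. Also, $\Lambda_0\le\|\nabla v\|_p^p\le C\Lambda$. Hence Lemma \ref{lem:nondeg} gives $\int S^{-3(p-2)}\,dx\le C/\Lambda_0$. By \eqref{SP} and H\"older's inequality,
\[
\|w\|_p^2\le C\left(\int S^{-3(p-2)}\,dx\right)^{1/3}\int S^{p-2}\,|\nabla w|^2\,dx\le C\,\Lambda_0^{2/3}\,\|w\|_p^2.
\]
For small $\Lambda_0$ this forces $w=0$, a contradiction.
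\end{proof}

\subsection{Inradius and principal frequencies}
\begin{theorem}\label{thm:hex}
There exists $p_0>2$ such that, for $2<p<p_0$, every open set $\Omega\subseteq\R^2$ with finite inradius satisfies
\begin{equation}\label{hex}
\lambda_p(\Omega)\ge\frac{\lambda_p(\R^2\setminus\A)}{r_\Omega^p}.
\end{equation}
Equality holds for $\Omega=\R^2\setminus\A$, and $\mathcal S_{p,p}(k)\to\lambda_p(\R^2\setminus\A)$ as $k\to\infty$.
\end{theorem}
\begin{proof}
The inequality follows from Lemma \ref{lem:red} and Proposition \ref{prop:equi}. For the limit, let $u\in C_0^\infty(\R^2\setminus\A)\setminus\{0\}$ be supported in $B_R$. Removing from $B_R\setminus\A$ further points outside the support of $u$, we obtain a set in $\mathcal O_k$ with inradius at most $1$, for every large $k$. Thus $\limsup_k\mathcal S_{p,p}(k)$ is at most the Rayleigh quotient of $u$.
\end{proof}

Some restriction on $p$ is necessary, as we now show.

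\begin{proposition}\label{prop:largep}
For $p\ge3$ we have $\lambda_p(\R^2\setminus\A)\ge c\,p^{3/2}$. Consequently, for all large $p$ the strip $\R\times(-1,1)$ violates \eqref{hex}.
\end{proposition}
\begin{proof}
The strip has inradius $1$, and suitable cut-offs of $1-|x_2|$ show that its $\lambda_p$ is at most $p+1$. It remains to estimate $\Lambda_p(T_0)$.

By density, we may take a Lipschitz function $v$ vanishing at the vertices of $T_0$. We extend it to the plane by reflections. Let $x\in T_0$, let $z$ be a nearest vertex, and let $\ell=|x-z|$. Consider the rhombus $K\subseteq B_2$ having $[z,x]$ as a diagonal, with the other diagonal of length $\ell/\sqrt p$. Its section $I_s$ orthogonal to $[z,x]$, at distance $s$ from $z$, has length $|I_s|=2\min\{s,\ell-s\}/\sqrt p$.

We integrate $|\nabla v|$ along the paths from $z$ to $x$ made of two segments meeting on the short diagonal, and we average over these paths. This gives
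\[
|v(x)|\le\sqrt{1+\frac1p}\,\int_0^\ell\frac1{|I_s|}\int_{I_s}|\nabla v|\,d\mathcal H^1\,ds.
\]
By H\"older's inequality,
\[
|v(x)|^p\le\sqrt e\left(\int_0^\ell|I_s|^{-\frac1{p-1}}\,ds\right)^{p-1}\int_K|\nabla v|^p\,dy\le C\sqrt p\;\ell^{p-2}\int_{T_0}|\nabla v|^p\,dy.
\]
The points of $T_0$ nearest to $z$ form a kite inscribed in the circle with diameter $[0,z]$. Thus $|x|^2\le\langle x,z\rangle$, and also $\langle x,z\rangle\ge|x|/2$. It follows that $\ell^2\le1-|x|/2$, whence
\[
\int_{T_0}\ell^{p-2}\,dx\le\int_{\R^2}e^{-(p-2)|x|/4}\,dx\le\frac C{p^2}.
\]
Integrating the previous estimate in $x$, we get $\Lambda_p(T_0)\ge c\,p^{3/2}$.
\end{proof}

\section{Cheeger's constant and Buser's inequality}\label{sec:5}

The upper bound below uses test functions of the distance from the boundary, as in the method of interior parallels (see Hersch \cite{He}). To capture the second term, we treat the outer boundary and the holes separately. The lower bound refines the perforated squares of \cite[Proposition 5.6]{BoBr}; it is of the ``crushed ice'' type studied in \cite{RT}.

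\begin{theorem}\label{thm:buser}
Let $L_k=\log k+2\log\log k$. There is a constant $C$ such that, for all large $k$,
\[
\frac{k}{L_k+C}\le\mathcal C_{\rm B}(k)\le\frac{k}{L_k-C}.
\]
\end{theorem}
\begin{proof}
{\bf Part 1: upper bound.} Let $\Omega\in\mathcal O_k$ and let $E\Subset\Omega$ be smooth. Choosing a suitable component in Lemma \ref{lem:fill}, we find a connected smooth set $F\Subset\Omega$ with at most $k-1$ holes and $P(F)/|F|\le P(E)/|E|$. Clearly $\lambda(\Omega)\le\lambda(F)$. We scale so that $|F|=k$, and write $P(F)=2\sqrt{\pi k}\,(1+\delta)$ with $\delta\ge0$. It is enough to prove that
\begin{equation}\label{goal}
\frac{4\pi\,(1+\delta)^2}{\lambda(F)}\ge L_k-C.
\end{equation}
Suppose first that $\delta\ge\log k$. By \eqref{bonnF}, either $r_F\ge k/(2P(F))$ or $r_F^2\ge1/(2\ha)$. Since $\lambda(F)\le j_{0,1}^2/r_F^2$, the left-hand side of \eqref{goal} is at least $c\min\{k,(\log k)^2\}$, which is more than we need.

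Suppose now that $\delta<\log k$. The outer boundary curve has length at least $2\sqrt{\pi k}$. Hence the inner curves have total length at most $2\sqrt{\pi k}\,\delta$. Let $d_0$ and $d_1$ be the distances from the outer curve and from the union of the inner ones ($d_1=\infty$ if there are none). The $t$-neighborhood of a curve of length $\ell$ has area at most $2\ell t+\pi t^2$; this is clear for polygonal lines, and follows in general by approximation. Therefore $|\{d_0<1\}|\le C\sqrt k\,\log k$ and
\begin{equation}\label{tube}
|\{d_1<t\}|\le2\pi k\int_0^t(s+\varepsilon)\,ds,\qquad\mbox{where }\varepsilon=\frac{2\,(1+\delta\log k)}{\sqrt k\,\log k}.
\end{equation}
Put $N=\log(1+1/\varepsilon)$, so that $\frac13\log k\le N\le\log k$ for large $k$. We use the test function
\[
u=\min\{\phi(d_1),d_0\}\in W^{1,2}_0(F),\qquad\phi(t)=\min\left\{1,\frac{\log(1+t/\varepsilon)}{N}\right\}.
\]
Both $(\phi')^2$ and $1-\phi$ are non-increasing and vanish for $t>1$. Thus \eqref{tube} and the layer-cake formula give
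\[
\int_F|\nabla u|^2\,dx\le\frac{2\pi k}{N^2}\int_0^1\frac{ds}{s+\varepsilon}+|\{d_0<1\}|\le\frac{2\pi k}{N}\Big(1+\frac CN\Big)
\]
and
\[
\int_F(1-u^2)\,dx\le\frac{4\pi k}{N}\int_0^1(s+\varepsilon)\log\frac{1+\varepsilon}{s+\varepsilon}\,ds+|\{d_0<1\}|\le\frac{C\,k}{N}.
\]
Hence $4\pi/\lambda(F)\ge2N-C$. This quantity is at least $\frac12\log k$. With $x=\delta\log k$, it is also at least $L_k-2\log(1+x)-C$. Using $(1+\delta)^2\ge1+2\delta$, we get
\[
\frac{4\pi\,(1+\delta)^2}{\lambda(F)}\ge L_k+x-2\log(1+x)-C.
\]
Since $x-2\log(1+x)$ is bounded below for $x\ge0$, this proves \eqref{goal}.
\vskip.2cm\noindent
{\bf Part 2: lower bound.} Let $\pi R^2=k$, $\varepsilon=1/(\sqrt k\,\log k)$ and $X=\Z^2\cap B_{R-1}$. Comparing areas, we see that $\#X\le k-1$. We set
\[
\Omega=B_R\setminus\bigcup_{x\in X}\overline{B_\varepsilon(x)}.
\]
Removing finitely many further points, which affects neither $\lambda$ nor $h$, we obtain a set in $\mathcal O_k$. By approximating $\Omega$ from inside,
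\begin{equation}\label{hup}
h(\Omega)\le\frac{2\pi R+2\pi k\,\varepsilon}{k-\pi k\,\varepsilon^2}\le\sqrt{\frac{4\pi}{k}}\left(1+\frac C{\log k}\right).
\end{equation}
Let $u\in C_0^\infty(\Omega)$, and let $Q$ be the unit square of the grid centered at $x\in X$. Denote by $u_Q$ and $a$ the means of $u$ on $Q$ and on $\partial B_{1/2}(x)$. Integrating along rays from $x$, and using the trace and Poincar\'e inequalities in $W^{1,1}(Q)$, we get
\[
|u_Q|\le|a|+|u_Q-a|\le\int_{Q\setminus B_\varepsilon(x)}\left(\frac1{2\pi\,|y-x|}+C\right)|\nabla u|\,dy.
\]
The Cauchy-Schwarz and Poincar\'e inequalities then give
\[
\int_Qu^2\,dy\le u_Q^2+C\int_Q|\nabla u|^2\,dy\le\left(\frac{\log(1/\varepsilon)}{2\pi}+C\right)\int_Q|\nabla u|^2\,dy.
\]
If $x\in\Z^2\setminus X$, then $B_3(x)$ contains a unit disk on which $u$ vanishes. Thus $\int_Qu^2\,dy\le C\int_{B_3(x)}|\nabla u|^2\,dy$, and the disks $B_3(x)$ have bounded overlap.

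Summing over all the squares and observing that $\log(1/\varepsilon)=L_k/2$, we obtain $1/\lambda(\Omega)\le L_k/(4\pi)+C$. Together with \eqref{hup}, this gives $h(\Omega)^2/\lambda(\Omega)\le(L_k+C)/k$.
\end{proof}

Our results do not give the exact value of $\mathcal S_{p,q}(k)$ for a general fixed $k$; for $k=1$ and $p=q=2$ this is the problem of the sharp Makai-Hayman constant. Nor do they give the sharp constant for $q>p>2$. We single out two further questions.

\begin{openpb}
Does the best number which can replace $6$ in \eqref{main} converge as $k\to\infty$? What is the largest $p_0$ for which Theorem \ref{thm:hex} holds?
\end{openpb}

\appendix
\section{A gradient estimate}

We prove here the lemma used in Proposition \ref{prop:equi}. Part 2 of the proof is the argument of Damascelli and Sciunzi \cite{DS}. We include it because we need constants which stay bounded as $p\searrow2$.

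\begin{lemma}\label{lem:nondeg}
There are absolute constants $0<\Lambda_*\le1$ and $C$ with the following property. Let $2<p\le3$ and $T=A\,T_0$, with $\|A-I\|\le1/2$ and $\Lambda:=\Lambda_p(T)\le\Lambda_*$. Let $U\ge0$ be a minimizer with $\int_TU^p\,dx=\det A$. Then
\[
\int_T|\nabla U|^{-1/40}\,dx\le\frac C\Lambda.
\]
\end{lemma}
\begin{proof}
Let $d\le1$ be the distance from $\partial T$. For every $\varphi\in W^{1,p}(T)$ vanishing at the vertices, we have
\begin{equation}\label{EL}
\int_T|\nabla U|^{p-2}\langle\nabla U,\nabla\varphi\rangle\,dx=\Lambda\int_TU^{p-1}\varphi\,dx.
\end{equation}
{\bf Part 1: $U\ge c\,d$.} If $U_T$ is the mean of $U$, the Poincar\'e inequality gives $\|U-U_T\|_{W^{1,p}(T)}\le C\,\Lambda_*^{1/3}$. For small $\Lambda_*$, the normalization then implies $U_T\ge2\,c_0$, with $c_0>0$ absolute.

The heights of $T$ are at least $3/4$, so the sets $T\cap B_{1/4}(z)$ at the three vertices $z$ are disjoint circular sectors. By Fubini's Theorem and the one-dimensional Sobolev inequality, there are radii $s_z\in(1/8,1/4)$ such that $|U-U_T|\le C\,\Lambda_*^{1/3}$ on $T\cap\partial B_{s_z}(z)$. Thus $U\ge c_0$ on these arcs, for small $\Lambda_*$. Let $\alpha=(p-2)/(p-1)$ and
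\[
b(x)=c_0\,\big(|x-z|/s_z\big)^\alpha\ \mbox{ in }T\cap B_{s_z}(z),\qquad b=c_0\ \mbox{ elsewhere}.
\]
The function $\varphi=(b-U)_+$ vanishes at the vertices and on the arcs. In each sector, $|\nabla b|^{p-2}\nabla b$ is a constant multiple of $(x-z)/|x-z|^2$. Integrating along rays, we get $\int_T|\nabla b|^{p-2}\langle\nabla b,\nabla\varphi\rangle\,dx=0$. Subtracting \eqref{EL} yields
\[
\int_{\{b>U\}}\big\langle|\nabla b|^{p-2}\nabla b-|\nabla U|^{p-2}\nabla U,\ \nabla b-\nabla U\big\rangle\,dx\le0.
\]
Hence $\varphi=0$, and $U\ge b\ge c_0\,d$.
\vskip.2cm\noindent
{\bf Part 2: second derivatives.} Weak solutions of the $p$-Laplace equation with bounded right-hand side are locally $C^{1,\beta}$ (see \cite{DiB,To}). Since $U>0$ inside $T$, standard elliptic regularity shows that $U$ is smooth on the open set $W=\{\nabla U\ne0\}$. There, each partial derivative $U_i$ solves
\[
-\mathrm{div}(\mathbb M\,\nabla U_i)=(p-1)\,\Lambda\,U^{p-2}\,U_i,
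\]
for a symmetric matrix $\mathbb M$ with $|\nabla U|^{p-2}I\le\mathbb M\le2\,|\nabla U|^{p-2}I$.

For $\delta>0$, let $\eta(t)=\mathrm{sign}(t)\,(|t|^{1/2}-\delta)_+$, so that $\eta^2\le2\,|t|^{3/2}\,\eta'$. The function $\eta(U_i)\,(d-\delta)_+^2$ is Lipschitz and compactly supported in $W$. We test the equation with it and absorb the mixed term by Young's inequality. This gives
\[
\int_W|\nabla U|^{p-2}\,\eta'(U_i)\,|\nabla U_i|^2\,(d-\delta)_+^2\,dx\le C\int_T\Big(|\nabla U|^{p-\frac12}+U^{p-2}\,|\nabla U|^{\frac32}\Big)\,dx\le C.
\]
We let $\delta\to0$, recall that $\nabla U_i=0$ almost everywhere on $W\cap\{U_i=0\}$, and sum over $i$. We obtain
\begin{equation}\label{hess}
\int_W|\nabla U|^{p-\frac52}\,|D^2U|^2\,d^2\,dx\le C.
\end{equation}
{\bf Part 3: conclusion.} Let $0<t\le1$ and $\psi(s)=\min\{1,(2-s/t)_+\}$. The function $\psi(|\nabla U|)$ equals $1$ near the critical points of $U$, so it is locally Lipschitz. We test \eqref{EL} with $\psi(|\nabla U|)\,(d-\delta)_+^2$ and let $\delta\to0$. By \eqref{hess} and the Cauchy-Schwarz inequality,
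\[
\begin{split}
\Lambda\int_{\{|\nabla U|\le t\}}U^{p-1}d^2\,dx&\le C\,t^{p-1}+C\,t^{p-2}\int_{\{t<|\nabla U|<2t\}}|D^2U|\,d^2\,dx\\
&\le C\,t^{p-1}+C\,t^{\frac p2-\frac34}\le C\,t^{\frac14}.
\end{split}
\]
By Part 1, $U^{p-1}d^2\ge c\,d^4$. Distinguishing the points where $d<t^{1/20}$ from the others, we get
\[
\big|\{|\nabla U|\le t\}\big|\le C\,t^{\frac1{20}}+\frac C\Lambda\,t^{\frac14-\frac15}\le\frac C\Lambda\,t^{\frac1{20}}.
\]
The layer-cake formula now gives the claim.
\end{proof}

\end{document}
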